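\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\RP{{\mathbb RP}}
\def\Lm{{\Lambda}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\hb{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Hyperbolic non-contractible closed geodesics\\ on Finsler real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove that a bumpy Finsler metric on $\RP^n$, $n\ge3$, has infinitely many closed geodesics as soon as one of its non-contractible closed geodesics is hyperbolic. The same holds if it has more non-contractible prime closed geodesics than Katok's metrics. No assumption on the curvature or on the Morse indices is made.}
\end{abstract}

{\bf Key words}: Hyperbolic closed geodesics; Finsler real projective spaces; Smith theory; Crossing energy; Index iteration theory

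{\bf AMS Subject Classification}: 53C22, 58E05, 58E10.

\section{Introduction and sketch of proofs}

\subsection{Introduction}

Every compact Riemannian manifold of dimension at least two with finite fundamental group has infinitely many closed geodesics, according to the recent preprints \cite{OAI,CDZ,Wan}. Irreversible Finsler metrics behave differently. Katok \cite{Kat} found metrics on $S^n$ and $\RP^n$ with only $2[\frac{n+1}{2}]$ prime closed geodesics, all of them elliptic \cite{Zil}. On $\RP^n$ they are all non-contractible.

One expects every metric with finitely many closed geodesics to resemble these examples. Three conjectures make this precise (see Section 1.1 of \cite{ShZ} for their history).
\begin{itemize}
\item[(A)] (Anosov) There are always at least $2[\frac{n+1}{2}]$ prime closed geodesics.
\item[(HZ)] (Hofer--Zehnder type) If there are more than $2[\frac{n+1}{2}]$, there are infinitely many.
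\item[(L)] (Long) If one of them is hyperbolic, there are infinitely many.
\end{itemize}

Closed geodesics are counted with their orientation and up to shifts of the parameter. We write $c^k(t)=c(kt)$, and call $c$ {\it prime} if it is not of this form with $k\ge2$. Let $P_c$ be the linearized Poincar\'e map. Then $c$ is {\it non-degenerate} if $1$ is not an eigenvalue of $P_c$, {\it hyperbolic} if no eigenvalue has modulus one, and {\it elliptic} if all of them do. A metric is {\it bumpy} if all its closed geodesics, iterates included, are non-degenerate.

For $n=2$ the three conjectures are theorems of Bangert--Long \cite{BaL} and Cristofaro-Gardiner--Hryniewicz--Hutchings--Liu \cite{CHHL}. In higher dimensions they have been approached under curvature or index assumptions. We prove (L) and (HZ) for the non-contractible closed geodesics of bumpy metrics on $\RP^n$, without such assumptions.

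\medskip
{\bf Theorem 1.1.} {\it Let $F$ be a Finsler metric on $\RP^n$, $n\ge3$, which has a hyperbolic non-contractible closed geodesic. Suppose that

(i) $F$ is bumpy, or

(ii) $n$ is even and every closed geodesic has positive mean index.

\noindent Then $F$ has infinitely many prime closed geodesics.}

\medskip
{\bf Theorem 1.2.} {\it Let $F$ be a bumpy Finsler metric on $\RP^n$, $n\ge3$, with finitely many prime closed geodesics. Then at most $2[\frac{n+1}{2}]$ of them are non-contractible. If all of them are non-contractible, their number is exactly $2[\frac{n+1}{2}]$.}

\medskip
{\bf Corollary 1.3.} {\it A bumpy Finsler metric on a spherical space form $S^n/\Gamma$, $n\ge3$, has infinitely many prime closed geodesics if some hyperbolic closed geodesic represents an element of even order in $\Gamma$.}

\medskip
The bound in Theorem 1.2 is attained by Katok's metrics. The mean index condition in (ii) holds, for instance, when the Ricci curvature is positive.

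Our starting point is the theorem of H. Duan, H. Liu and W. Wang \cite{DLiW} that a compact bumpy Finsler manifold with fundamental group $\Z_2$ has two non-contractible closed geodesics. For $\RP^n$ this is due to H. Liu and Y. Xiao \cite{LiX}. Sharp lower bounds for bumpy metrics were obtained under index assumptions by H. Duan, Y. Long and W. Wang \cite{DLW}, and on space forms by H. Liu and L. Qi \cite{LiQ}.

The closest earlier result to Theorem 1.1 is that of E. Shelukhin and J. Zhang \cite{ShZ}. They prove (L) on $S^n$, $n\ge4$, except in one parity case in even dimensions, under a pinching condition on the flag curvature. For bumpy metrics of reversibility $\rho$ the condition is $(\frac{\rho}{\rho+1})^2<K\le1$. For Reeb flows on the standard contact sphere, analogues of (L) and (HZ) are proved in \cite{CGGM} and \cite{CGG1,CGG2} under dynamical convexity or a slightly weaker index condition. In \cite{CGG1}, (HZ) is obtained for non-degenerate centrally symmetric flows.

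\medskip
{\bf Remark 1.4.} We do not prove (A). Nor do we treat contractible hyperbolic closed geodesics, or bound the number of contractible prime closed geodesics. The infinitely many closed geodesics that we obtain are not claimed to be non-contractible.

\subsection{Sketch of proofs}

Let $M=\RP^n$. Its free loop space $\Lm$ has two components: $\Lm_e$, the contractible loops, and $\Lm_g$. Suppose that there are finitely many prime closed geodesics. For $\nu\in\{e,g\}$, let $\delta_\nu(s)$ be the dimension of the space of mod $2$ homology classes of the loops of length at most $s$ in $\Lm_\nu$ which vanish in $\Lm_\nu$.

The half-turn of the parameter circle acts on $\Lm_e$. Its fixed loops are the double iterates of the loops in {\it both} components. Smith theory, combined with a comparison with a Katok metric, gives
\begin{equation}\label{1.1}
\delta_e(2s)\ge\delta_e(s)+\delta_g(s).
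\end{equation}
The function $\delta_e$ is bounded, by results of \cite{HiR} and \cite{ShZ}. Hence (\ref{1.1}) is an equality, with $\delta_g=0$, on arbitrarily long intervals. We deduce that on these intervals the homology of $\Lm$ is carried exactly by the iterates of the non-contractible prime closed geodesics, whatever the contractible prime ones do. This statement replaces the index assumptions. Counting Betti numbers at a common index jump then proves Theorem 1.2.

For Theorem 1.1 we use cap products. If $n$ is even, a suitable iterate of a hyperbolic closed geodesic would produce a cap product which vanishes in $H_*(\Lm_e)$. If $n$ is odd, a crossing energy estimate separates this iterate from all closed geodesics of nearby length. The cap products then leave room for only two non-contractible prime closed geodesics, and an arithmetic lemma excludes that case.

The use of a Smith inequality at the maximum of a bounded dimension function comes from \cite{CGG1}, and goes back to \cite{She}. Equivariant localization under iteration is also central to \cite{OAI,Wan}. The crossing energy method is due to V. Ginzburg and B. G\"urel \cite{GG1}; see \cite{GGM} for geodesic flows.

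\medskip
Throughout, $n\ge3$ and $d=n-1$. Homology and cohomology have coefficients in $\F_2$ unless stated otherwise. We write $b_j(X)=\dim H_j(X)$ and $b(X)=\sum_jb_j(X)$, and likewise for pairs. For $x\in\R$, $[x]$ is the integer part and $\{x\}=x-[x]$.

\section{Index iteration theory for closed geodesics}

Denote by $L(c)$, $i(c)$ and $\hat i(c)=\lim i(c^k)/k$ the length, the Morse index and the mean index of a closed geodesic $c$.

\medskip
{\bf Lemma 2.1.} (cf. \cite{Bot,Lon} and Section 2 of \cite{DLiW}) {\it Let $c$ be a closed geodesic on an $n$-dimensional Finsler manifold.

(i) If $c$ is orientable and all its iterates are non-degenerate, there are $\rho\le d$ irrational numbers $\vartheta_1,\dots,\vartheta_\rho$ such that
\begin{equation}\label{2.1}
i(c^k)=k\,\hat i(c)+\sum_{l=1}^{\rho}\bigl(1-2\{k\vartheta_l\}\bigr),\qquad k\in\N.
\end{equation}

(ii) If $c$ is hyperbolic, then $i(c^k)=k\,i(c)$. If $\hat i(c)=0$, then $i(c^k)=0$ for all $k$.

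(iii) If $c$ is elliptic and non-degenerate, then $i(c)\equiv n-1 \pmod 2$ when $c$ is orientable, and $i(c)\equiv n \pmod 2$ when it is not.

(iv) If $i(c)=0$, then $i(c^2)\le d$.}

\medskip
For (iv), recall that $i(c^2)-i(c)$ is the index of the index form on the antiperiodic normal fields along $c$. Those which vanish at $c(0)$ form a subspace of codimension $d$. They are also periodic, so the form is non-negative on them.

The next lemma is a form of the common index jump theorem \cite{LoZ,DLW,GG2}. We include the proof because we need bounded gaps.

\medskip
{\bf Lemma 2.2.} {\it Let $x_1,\dots,x_r$ be closed geodesics as in Lemma 2.1(i), with positive mean indices. Let $l_0\in\N$ and $0<\eta<1$. Then there is an infinite set of $D\in2d\N$, with bounded gaps, for each of which there are integers $k_i>l_0$ with
\begin{equation}\label{2.2}
|k_i\hat i(x_i)-D|<\eta,\qquad |i(x_i^{k_i})-D|\le d,\qquad i(x_i^{k_i\pm l})=D\pm i(x_i^l)\quad(1\le l\le l_0).
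\end{equation}}

{\bf Proof.} Let $\vartheta_{ij}$ be the numbers in (\ref{2.1}) for $x_i$. Take the large $D\in2d\N$ for which all $D/\hat i(x_i)$ and all $D\vartheta_{ij}/\hat i(x_i)$ are sufficiently close to integers. These are return times of a torus rotation, so they have bounded gaps. Let $k_i$ be the integer nearest to $D/\hat i(x_i)$. Then $k_i\hat i(x_i)$ is close to $D$, and $k_i\vartheta_{ij}$ is close to an integer. Since $l\vartheta_{ij}\notin\Z$, formula (\ref{2.1}) gives the last two relations up to errors less than one. Both sides are integers, so the relations hold exactly. \hb

The following lemma plays the part of the systems of irrational numbers in \cite{LiX} and \cite{DLiW}. Its proof uses their idea of moving one index while the neighboring ones stay fixed.

\medskip
{\bf Lemma 2.3.} {\it Let $c$ be as in Lemma 2.1(i), with $\hat i(c)>0$. Suppose that there is a periodic function $\beta:\Z\to\Z$ such that
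\begin{equation}\label{2.3}
\#\{k\in\N\mid i(c^k)\in\{j-1,j\}\}=\beta(j)
\end{equation}
on arbitrarily long intervals of positive integers $j$. Then $i(c)=\hat i(c)$.}

{\bf Proof.} Write $\hat i=\hat i(c)$. We may assume $\rho\ge1$. Put $\vartheta=(\vartheta_1,\dots,\vartheta_\rho)\in(\R/\Z)^\rho$ and $f(x)=\sum_l(1-2\{x_l\})$, so that $i(c^k)=k\hat i+f(k\vartheta)$.

{\it Step 1. The sequence $f(k\vartheta)$ is periodic.} The mean value of $\beta$ is $2/\hat i$, so $\hat i$ is rational. Choose $q\in\N$ such that $q\hat i$ is an integer period of $\beta$ and the closure $G$ of $q\vartheta\Z$ is connected. Fix $k_0\in\N$ and put $X=k_0\vartheta+G$. Call $x\in X$ {\it generic} if no point $x+m\vartheta$, $m\in\Z$, has a zero coordinate. No coordinate is constant on $X$, so generic points are dense. Set
$$v_m(x)=(k_0+m)\hat i+f(x+m\vartheta).$$
A generic $x$ can be approximated by points $k\vartheta$ with $k\equiv k_0 \pmod q$ and $k\hat i$ deep inside an interval on which (\ref{2.3}) holds. Hence all $v_m(x)$ are integers, and
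\begin{equation}\label{2.4}
\#\{m\in\Z\mid v_m(x)\in\{j-1,j\}\}=\beta(j)\qquad\text{for all }j\in\Z.
\end{equation}

Call $y\in X$ {\it bad} if $y_l=0$ and $y_{l'}+m\vartheta_{l'}=0$ for some $l,l'$ and some $m\ne0$. If $y$ is not bad, then $v_0$ is constant on the generic points near $y$. When $y$ has no zero coordinate, this follows from continuity and integrality. Otherwise each $v_m$ with $m\ne0$ is constant on the generic points near $y$, for the same reason. Only finitely many $m$ are relevant to a bounded range of $j$, so (\ref{2.4}) determines $v_0$.

At a bad point, the coordinates $l$ and $l'$ have independent differentials on $X$. Indeed, otherwise $ax_l=bx_{l'}$ on $G$ for some non-zero integers $a,b$. Then $a\vartheta_l-b\vartheta_{l'}$ is rational, and so is $ay_l-by_{l'}=bm\vartheta_{l'}$, which is absurd. Thus the bad points form a countable union of submanifolds of codimension two, and their complement is connected. It follows that $f$ is constant on the generic points of $X$. As $f$ is continuous at $k\vartheta$ for $k\ge1$, the number $f(k\vartheta)$ depends only on $k$ modulo $q$.

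{\it Step 2. The sequence vanishes.} Delete from $\vartheta_1,\dots,\vartheta_\rho$ pairs with integer sum as long as possible. This does not change $f(k\vartheta)$. Suppose that some numbers remain. One of them, say $\vartheta_1$, is not congruent modulo $1$ to $m\vartheta_l$ for any remaining $\vartheta_l$ and any $|m|\ge2$, since a cycle of such congruences would make these numbers rational. The Fourier series of $1-2\{x\}$ is $\sum_{m\ne0}e^{2\pi\sqrt{-1}mx}/(\pi\sqrt{-1}\,m)$. By equidistribution,
$$\lim_{N\to\infty}\frac1N\sum_{k=1}^Nf(k\vartheta)\,e^{-2\pi\sqrt{-1}k\vartheta_1}
=\frac{\#\{\text{remaining }l\mid\vartheta_l\equiv\vartheta_1\}}{\pi\sqrt{-1}}\ne0.$$
For a periodic sequence this limit is zero. So no number remains, and $i(c)=\hat i$. \hb

\section{Morse theory and Smith theory on the free loop space}

Let $\Lm=\Lm_e\sqcup\Lm_g$ be the space of $H^1$ loops $\R/\Z\to M=\RP^n$, and put
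$$\Lm^s=\Bigl\{\gamma\in\Lm\ \Big|\ \int_0^1F(\dot\gamma)^2dt\le s^2\Bigr\},\qquad \Lm^s_\nu=\Lm^s\cap\Lm_\nu.$$
A number $s>0$ is {\it regular} if it is not the length of a closed geodesic. If $s$ is regular, so is $s/2$. Let $\theta\in H^1(\Lm)$ be the pull-back of the generator of $H^1(M)$ under $\gamma\mapsto\gamma(0)$. In this section we assume:

\medskip
{\bf (C) $F$ has finitely many prime closed geodesics, and all of them have positive mean index.}

\medskip
For a bumpy metric the second half of (C) follows from the first. Otherwise, by Lemma 2.1(ii), the loop space of $S^n$ would contain infinitely many critical circles of index $0$ and only finitely many of index $1$, so it would be disconnected.

Let $C_*(c^k)$ be the non-equivariant critical module of the circle $S^1\cdot c^k$. Its dimension is bounded independently of $k$ \cite{GrM,Rad2}. If $c^k$ is non-degenerate, $C_*(c^k)$ has one generator in each of the degrees $i(c^k)$ and $i(c^k)+1$. If moreover $c$ is prime and non-contractible, then $\theta$ is non-zero on this circle for every $k$, and hence
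\begin{equation}\label{3.1}
\theta\cap\ :\ C_{i(c^k)+1}(c^k)\longrightarrow C_{i(c^k)}(c^k)\quad\text{is an isomorphism.}
\end{equation}

The group $\Z_2$ acts on $\Lm$ by the half-turn $\gamma\mapsto\gamma(\cdot+\frac12)$. The double of any loop in $M$ is contractible, so doubling identifies $\Lm^s=\Lm_e^s\sqcup\Lm_g^s$ with the fixed set of $\Lm_e^{2s}$. We use the following facts from Smith theory \cite{AlP}. They apply to pairs $(X,A)$ of sublevel sets by finite-dimensional approximation, and to equivariant index pairs.
\begin{itemize}
\item[(S1)] $b(X,A)\ge b(X^{\Z_2},A^{\Z_2})$. We call $(X,A)$ {\it maximal} if equality holds.
\item[(S2)] Restriction of the Borel cohomology $H^*_{\Z_2}(X,A)$ to the fixed sets becomes an isomorphism when the generator $w$ of $H^*(B\Z_2)=\F_2[w]$ is inverted.
\item[(S3)] If $(X,A)$ is maximal, then $H^*_{\Z_2}(X,A)$ is free over $\F_2[w]$ and maps onto $H^*(X,A)$.
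\end{itemize}

\subsection{Polygons and crossing energy}

Fix $\tau>0$ such that $2\tau$ is less than the injectivity radius. For $m\in\N$, let $P_m$ be the set of $x=(x_i)_{i\in\Z/m}\in M^m$ with $d_i:={\rm dist}(x_i,x_{i+1})\le2\tau$ for all $i$. Put
$$Q(x)=\sum_id_i^2,\qquad P_m^s=\{x\in P_m\mid mQ(x)\le s^2\}.$$
Joining the vertices by geodesics gives a $\Z/m$-equivariant map $P_m^s\to\Lm^s$. It is a homotopy equivalence if $s\le m\tau$. An inverse samples a loop at $m$ points equally spaced in arc length. On $\Lm^s$ the required homotopy reparametrizes the loop and then shortens the arcs. On $P_m^s$ it slides the vertices linearly along the polygon, which respects both defining inequalities by convexity. For even $m$, the fixed set of the half-turn in $P_m^s$ is $P_{m/2}^{s/2}$.

Parametrize each side by $[0,1]$, and let $v_i^-,v_i^+\in T_{x_i}M$ be the incoming and outgoing velocities. Consider the Lipschitz vector field $X_i=v_i^+-v_i^-$. Let $\cL$ be the Legendre transform of $F^2/2$. It is strongly monotone and satisfies $\cL(v)(v')\le F(v)F(v')$. Along the flow of $X$, the first variation formula therefore gives
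\begin{align}
\frac{dQ}{dt}&=-2\sum_i\bigl(\cL(v_i^+)-\cL(v_i^-)\bigr)(X_i)\le-\kappa\sum_i|X_i|^2,\label{3.2}\\
\frac12\frac{d}{dt}d_i^2&\le d_i\,(d_{i-1}+d_{i+1}-2d_i).\label{3.3}
\end{align}
Here $\kappa>0$ does not depend on $m$, and $|\cdot|$ is an auxiliary Riemannian norm. By (\ref{3.3}), $\max_id_i$ does not increase, so $P_m$ is forward invariant. The zeros of $X$ with $Q>0$ are the equally spaced polygons on closed geodesics.

Let $c$ be prime, let $s<kL(c)<t$ with $s,t$ regular, and let $m\ge t/\tau$ be a multiple of $k$. We call $c^k$ {\it detached} in $(s,t)$ if, for some such $m$, no non-constant complete trajectory in $P_m^t\setminus P_m^s$ tends to the circle of $c^k$ at either end. This is automatic if $kL(c)$ is the only critical value in $(s,t)$.

If $c^k$ is detached, the maximal invariant set of $P_m^t\setminus P_m^s$ is the disjoint union of its circle and another compact invariant set. The Conley index is then a wedge \cite{Con}. We obtain maps of $H^*(\Lm)$-modules
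\begin{equation}\label{3.4}
C_*(c^k)\xrightarrow{\ \iota\ }H_*(\Lm^t,\Lm^s)\xrightarrow{\ \pi\ }C_*(c^k),\qquad\pi\iota={\rm id}.
\end{equation}
If $k$ is even, the wedge decomposition is $\Z_2$-equivariant. In that case $c^{k/2}$ is detached in $(s/2,t/2)$, and the decomposition for $c^{k/2}$ is the one induced on the fixed sets.

\medskip
{\bf Lemma 3.1.} {\it If $h$ is a hyperbolic prime closed geodesic, there is $\varepsilon>0$ such that, for every $k$, the iterate $h^k$ is detached in $(s,t)$ whenever $s,t$ are regular and $kL(h)-\varepsilon<s<kL(h)<t<kL(h)+\varepsilon$.}

{\bf Proof.} Fix $m_0$ with $\tau_0:=L(h)/m_0\le\tau/2$, and take $m=km_0$ and $\varepsilon<\tau_0$. Suppose that a non-constant complete trajectory in $P_m^t\setminus P_m^s$ has one end at $h^k$. All constants below are independent of $k$.

The total decrease of $Q$ is at most $(t^2-s^2)/m\le C\varepsilon$. The trajectory comes from an equally spaced polygon, so $d_i\le t/m$ at all times. Since $Q\ge s^2/m$, we have $\sum_i((t/m)^2-d_i^2)\le C\varepsilon$, and hence $|d_i-\tau_0|\le C\varepsilon$ for every $i$.

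Each $X_i$ is a Lipschitz function of three vertices, which move with bounded speed. So $|X_i|$ is uniformly Lipschitz in time. By (\ref{3.2}) the time integral of $|X_i|^2$ is at most $C\varepsilon$, and hence $|X_i|\le C\varepsilon^{1/3}$ at all times. Let $\varphi$ be the geodesic flow on the unit tangent bundle and $u_i=v_i^+/d_i$. We have shown that
\begin{equation}\label{3.5}
{\rm dist}\bigl(\varphi^{\tau_0}(u_i),u_{i+1}\bigr)\le C\varepsilon^{1/3}\qquad\text{for all }i\text{ and at all times.}
\end{equation}

By hyperbolicity, the orbit of $h$ has a compact neighborhood $U$ such that every full orbit of $\varphi^{\tau_0}$ in $U$ lies on it. If $\varepsilon$ is small, any bi-infinite sequence in $U$ satisfying (\ref{3.5}) lies in the interior of $U$, because otherwise a limit of such sequences would be an orbit in $U$ through $\partial U$. So the set of times at which all $u_i$ lie in $U$ is open, closed and non-empty. The other end of the trajectory is therefore an iterate of $h$ with length in $(s,t)$, that is, $h^k$ again. This contradicts (\ref{3.2}). \hb

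\subsection{The homology of the loop space}

Let $F_0$ be a Katok metric on $M$. It is bumpy, and its prime closed geodesics are elliptic and non-contractible \cite{Kat,Zil}. Write $B^R=B_e^R\sqcup B_g^R$ for its sublevel sets, where $R$ is always taken regular for $F_0$.

Let $\beta_j$ be the rational $S^1$-equivariant Betti numbers of the free loop space of $S^n$ relative to the constant loops. By \cite{Rad1}, $\beta_j=0$ unless $j\ge d$ and $j\equiv d \pmod 2$. For such $j$ we have $\beta_j=2$ if $j$ is a multiple of $d$ larger than $d$, and $\beta_j=1$ otherwise.

\medskip
{\bf Proposition 3.2.} {\it (i) The map $H_*(B^R)\to H_*(\Lm)$ is injective, and $B_e^R$ is maximal.

(ii) We have $b_j(\Lm_e)=b_j(M)+\beta_j+\beta_{j-1}$. In particular, if $D\in2d\N$ is large, then $b_{D+j}(\Lm_e)=b_{D+1-j}(\Lm_e)$ for $-d\le j\le d+1$, and
\begin{equation}\label{3.6}
\sum_{j=-d}^{d+1}b_{D+j}(\Lm_e)=4\Bigl[\frac{n+1}{2}\Bigr]+4.
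\end{equation}

(iii) Let $n$ be odd. Then $\Lm_g$ is homeomorphic to $\Lm_e$. Moreover, $H^*(\Lm_e)$ is a free module over $\F_2[\theta]/(\theta^{n+1})$ on classes $z_m$ of degree $md$, $m\ge0$, and
\begin{equation}\label{3.7}
z_1z_m=(m+1)z_{m+1}+\kappa_m\theta^dz_m\qquad\text{for some }\kappa_m\in\F_2.
\end{equation}

(iv) Let $n$ be even and $D\in2d\N$. Then $\theta\cap:H_{D+1}(\Lm_e)\to H_D(\Lm_e)$ is zero.}

{\bf Proof.} (i) Let $N_\nu(R)$ be the number of critical circles of $F_0$ in $B_\nu^R$. Those in $\Lm_g$ have isotropy of odd order, and even index by Lemma 2.1(iii). Hence $\dim H^*_{S^1}(B_g^R)=N_g(R)$. The class $\theta$ is non-zero on the $S^1$-orbits in $\Lm_g$. The Leray--Hirsch theorem for the circle bundle over the Borel construction then gives $b(B_g^R)=2N_g(R)$.

All prime closed geodesics of $F_0$ are non-contractible, so $N_e(R)=N_e(R/2)+N_g(R/2)$. We claim that $b(B_e^R)=b(M)+2N_e(R)$. This is true for small $R$. If it is true for $R/2$, the Morse inequalities and (S1) give
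$$b(M)+2N_e(R)\ge b(B_e^R)\ge b(B_e^{R/2})+b(B_g^{R/2})=b(M)+2N_e(R).$$
The claim and the maximality follow. The Morse inequalities for $F_0$ are thus equalities at all levels, which gives the injectivity.

(ii) The critical circles of $F_0$ in $\Lm_e$ correspond bijectively, with the same indices, to those of its lift to $S^n$. These indices all have the same parity, so exactly $\beta_j$ of them equal $j$. The formula for $b_j(\Lm_e)$ now follows from the proof of (i). For $-d\le j\le d+1$, we get $b_{D+j}(\Lm_e)=2$ if $j\in\{-d,1-d,d,d+1\}$, or if $n$ is odd and $j\in\{0,1\}$. The other values are $1$. This proves (ii).

(iii) Multiplication of loops by the path $e^{\pi\sqrt{-1}t}$ exchanges $\Lm_e$ and $\Lm_g$. By (ii), the Poincar\'e series of $\Lm_e$ is $(1+t+\dots+t^n)/(1-t^d)$. So the spectral sequence of the fibration $\Omega S^n\to\Lm_e\to M$ degenerates. Choose classes $z_m$ which restrict to the standard basis of the divided power algebra $H^*(\Omega S^n)$. They form a basis over $H^*(M)$. Relation (\ref{3.7}) follows by restriction to the fiber, since $2d>n$.

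(iv) Use the round metric. Its critical manifolds in $\Lm_e$ are $M$ and, for each $l\ge1$, a non-degenerate copy of the unit tangent bundle $SM$, of dimension $2d+1$ and index $(2l-1)d$. Let $D=2ld$. As $d\ge3$, only the $l$-th copy contributes to the degrees from $D-1$ to $D+2$. By the Thom isomorphism, the map in question is dual to multiplication by $\theta$ from $H^{n-1}(SM)$ to $H^n(SM)$. Since $w_n(M)=\theta^n\ne0$, the Gysin sequence shows that $H^{n-1}(SM)$ is spanned by $\theta^{n-1}$, and that $\theta^n=0$ on $SM$. \hb

\subsection{A doubling inequality}

For the given metric $F$, let $\cF^s_\nu$ be the image of $H_*(\Lm_\nu^s)\to H_*(\Lm_\nu)$, and let $\delta_\nu(s)$ be the dimension of its kernel. Put $\cF^s=\cF_e^s\oplus\cF_g^s$. The critical value ${\rm cr}(\xi)$ of a non-zero homology class $\xi$ is the infimum of the levels at which it is represented.

We quote two results for the lift of $F$ to $S^n$, $n\ge3$, whose free loop space we denote by $\tilde\Lm$. Under (C) there are constants $\alpha,C_0>0$ with the following properties.
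\begin{itemize}
\item[(R1)] (Hingston--Rademacher, Theorem 1.1 of \cite{HiR}) Every non-zero $\xi\in H_j(\tilde\Lm)$ satisfies $|j-\alpha\,{\rm cr}(\xi)|\le C_0$.
\item[(R2)] (Shelukhin--Zhang, Theorem B(i) of \cite{ShZ}) A class in $H_*(\tilde\Lm^s)$ which vanishes in $\tilde\Lm$ already vanishes in $\tilde\Lm^{s+C_0}$.
\end{itemize}
In \cite{ShZ}, (R2) is stated as a bound on the finite bars of the filtered symplectic homology over any field, for contact forms on the standard $S^*S^n$ with finitely many prime periodic orbits, all of non-zero mean index. For a Finsler metric this filtered homology is $H_*(\tilde\Lm^s)$, cf. \cite{AbS}.

\medskip
{\bf Lemma 3.3.} {\it Properties (R1) and (R2) hold for $\Lm_e$, with the same $\alpha$ and a larger constant. In particular, $\delta_e$ is bounded on the regular values.}

{\bf Proof.} By (R1), (R2) and the exact sequence of the pair, the maps
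\begin{align*}
H_j(\tilde\Lm^s)&\to H_j(\tilde\Lm^{s+C_0}),&&j>\alpha s+C_0,\\
H_j(\tilde\Lm,\tilde\Lm^s)&\to H_j(\tilde\Lm,\tilde\Lm^{s+C_0}),&&j<\alpha s-C_0,
\end{align*}
are zero. Let $W^s$ be the quotient of $S^n\times\tilde\Lm^s$ by the diagonal antipodal map. The projection $W^s\to\Lm_e^s$ has the section $[\gamma]\mapsto[\gamma(0),\gamma]$. So the absolute and relative homology groups of the spaces $\Lm_e^s$ are natural direct summands of those of the spaces $W^s$.

On the other hand, $W^s$ is a bundle over $M$ with fiber $\tilde\Lm^s$. The skeleta of $M$ filter its homology in $n+1$ steps, and a composition of $n+1$ maps which vanish on the graded pieces is zero. Hence the two vanishing statements hold for $\Lm_e$, with some constant $C_1$ in place of $C_0$. They imply (R1) for $\Lm_e$ at once.

Let $\xi\in H_j(\Lm_e^s)$ vanish in $\Lm_e$. If $j>\alpha s+C_1$, it vanishes at the level $s+C_1$. Otherwise put $s'=s+(2C_1+2)/\alpha$. The image of $\xi$ at the level $s'$ is the boundary of a class in $H_{j+1}(\Lm_e,\Lm_e^{s'})$, and $j+1<\alpha s'-C_1$. So $\xi$ vanishes at the level $s'+C_1$. This proves (R2) for $\Lm_e$.

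Thus $\delta_e(s)$ is at most the sum of the dimensions of the critical modules in an interval of lengths of fixed size. By (C) this sum is bounded. \hb

{\bf Proposition 3.4.} {\it If $2s$ is regular, then $\delta_e(2s)\ge\delta_e(s)+\delta_g(s)$. If equality holds, then $\Lm_e^{2s}$ and the pairs $(B_e^R,\Lm_e^{2s})$ with $R$ large are maximal.}

{\bf Proof.} For $A\subset B$, the exact sequence of the pair gives
$$b(A)+b(B,A)-b(B)=2\dim\ker\bigl(H_*(A)\to H_*(B)\bigr).$$
Take $R$ so large that $\Lm_e^{2s}\subset B_e^R$. By the injectivity in Proposition 3.2(i),
\begin{align*}
b(\Lm_e^{2s})+b(B_e^R,\Lm_e^{2s})-b(B_e^R)&=2\delta_e(2s),\\
b(\Lm^s)+b(B^{R/2},\Lm^s)-b(B^{R/2})&=2\delta_e(s)+2\delta_g(s).
\end{align*}
The spaces in the second line are the fixed sets of those in the first. The third terms agree because $B_e^R$ is maximal. Apply (S1) to the other two terms. \hb

By Lemma 3.3 there is a bounded open interval $J_0$ of regular values on which $\delta_e$ takes its largest value $\delta_{\max}$. Put $J_a=2^aJ_0$. The lengths of these intervals tend to infinity. By Proposition 3.4 and induction,
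\begin{equation}\label{3.8}
\delta_e(s)=\delta_{\max},\qquad\delta_g(s)=0\qquad\text{for all regular }s\in J_a,\ a\ge0.
\end{equation}
Moreover, $\Lm_e^s$ and $(B_e^R,\Lm_e^s)$ are maximal for all regular $s\in J_a$ with $a\ge1$, and all large $R$.

\medskip
{\bf Proposition 3.5.} {\it Let $c$ be a non-contractible prime closed geodesic all of whose iterates are non-degenerate. Suppose that $c^k$ is detached in $(s,t)$, where $s,t\in J_a$. Then the maps (\ref{3.4}) induce maps of $H^*(\Lm)$-modules
$$C_*(c^k)\xrightarrow{\ \bar\iota\ }\cF^t/\cF^s\xrightarrow{\ \bar\pi\ }C_*(c^k),\qquad\bar\pi\bar\iota={\rm id}.$$}

{\bf Proof.} We show that, for large $R$, the compositions
\begin{align}
C_*(c^k)&\xrightarrow{\ \iota\ }H_*(\Lm^t,\Lm^s)\xrightarrow{\ \partial\ }H_{*-1}(\Lm^s),\label{3.9}\\
H_{*+1}(B^R,\Lm^t)&\xrightarrow{\ \partial\ }H_*(\Lm^t,\Lm^s)\xrightarrow{\ \pi\ }C_*(c^k)\label{3.10}
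\end{align}
vanish. This suffices. By (\ref{3.9}), the image of $\iota$ lifts to $H_*(\Lm^t)$, uniquely modulo the image of $H_*(\Lm^s)$, which defines $\bar\iota$. By (\ref{3.10}) and Proposition 3.2(i), the map $H_*(\Lm^t)\to C_*(c^k)$ kills the kernel of $H_*(\Lm^t)\to H_*(\Lm)$, which defines $\bar\pi$.

We use induction on the exponent of $2$ in $k$. If $k$ is odd, only the component $\Lm_g$ is involved. Both boundary maps then vanish, because $\delta_g(s)=\delta_g(t)=0$.

Let $k$ be even, so that only $\Lm_e$ is involved. Since $J_0$ contains no critical value, $a\ge1$. The induction hypothesis applies to $c^{k/2}$, as $s/2,t/2\in J_{a-1}$. An equivariant index pair of $c^k$ is maximal, because both $C_*(c^k)$ and $C_*(c^{k/2})$ have dimension two. Denote its Borel cohomology by $C^*_{\Z_2}(c^k)$. The duals of (\ref{3.9}) and (\ref{3.10}) have equivariant versions
$$H^{*-1}_{\Z_2}(\Lm_e^s)\to C^*_{\Z_2}(c^k),\qquad C^*_{\Z_2}(c^k)\to H^{*+1}_{\Z_2}(B_e^R,\Lm_e^t).$$
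By (S2), inverting $w$ turns them into the corresponding non-equivariant maps for $c^{k/2}$, tensored with $\F_2[w^{\pm1}]$. These are zero by induction. The targets are free over $\F_2[w]$ by (S3), so the equivariant maps are zero. The sources map onto ordinary cohomology, again by (S3). Hence (\ref{3.9}) and (\ref{3.10}) vanish. \hb

{\bf Proposition 3.6.} {\it Let $F$ be bumpy, and let $c_1,\dots,c_r$ be its non-contractible prime closed geodesics.

(i) If $\ell\in J_a$ and $\varepsilon>0$ is small, then as graded vector spaces
$$\cF^{\ell+\varepsilon}/\cF^{\ell-\varepsilon}\cong\bigoplus_{kL(c_i)=\ell}C_*(c_i^k).$$

(ii) We have $\hat i(c_i)=\alpha L(c_i)$ for every $i$.

(iii) There is $K>0$ such that, whenever $[j/\alpha-K,\,j/\alpha+K]$ lies in some $J_a$,
\begin{align*}
b_j(\Lm_e)&=\#\{(i,k)\mid k\text{ even},\ i(c_i^k)\in\{j-1,j\}\},\\
b_j(\Lm_g)&=\#\{(i,k)\mid k\text{ odd},\ i(c_i^k)\in\{j-1,j\}\}.
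\end{align*}}

{\bf Proof.} (i) By Proposition 3.5 the right side is a direct summand of the left side, so it suffices to compare dimensions. On $\Lm_g$ they agree, since $\delta_g=0$ on both sides of $\ell$. On $\Lm_e$ we use induction on $a$, the case $a=0$ being trivial. For regular $s\in J_a$, $a\ge1$, the maximality of $\Lm_e^s$ and (\ref{3.8}) give
$$\dim\cF_e^s=\dim\cF_e^{s/2}+\dim\cF_g^{s/2}.$$
So the jump of $\dim\cF_e$ at $\ell$ equals the jump of $\dim\cF$ at $\ell/2$. By induction this is twice the number of iterates $c_i^k$ of length $\ell/2$, that is, twice the number of even iterates of length $\ell$.

(ii) Each $c_i$ has arbitrarily high even iterates with lengths in $\bigcup_aJ_a$. For these, $i(c_i^k)-\alpha kL(c_i)$ is bounded, by (i) and Lemma 3.3.

(iii) By (ii), the iterates $c_i^k$ of index $j-1$ or $j$ have lengths within a bounded distance of $j/\alpha$. The same is true of the critical values of the classes in $H_j(\Lm_e)$, by Lemma 3.3. It is also true for $H_j(\Lm_g)$, since all critical points in $\Lm_g$ are iterates of the $c_i$. Now sum (i) over $\ell$. \hb

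\section{Proof of the main theorems}

We suppose throughout that $F$ has finitely many prime closed geodesics. Then (C) holds in all the cases considered. In Theorem 1.1 we may take the hyperbolic non-contractible closed geodesic $h$ to be prime. By Lemma 2.1(ii) and (C), $i(h)=\hat i(h)>0$.

\medskip
{\bf Proof of Theorem 1.1 for even $n$.} For large $a$ there is $k\in2d\N$ with $kL(h)\in J_a$. Then $D=i(h^k)=k\,i(h)$ belongs to $2d\N$. The iterate $h^k$ is detached in a small interval $(s,t)$ about its length. By Proposition 3.5 and (\ref{3.1}), the cap product with $\theta$ is non-zero on $\cF_e^t/\cF_e^s$ from degree $D+1$ to degree $D$. This contradicts Proposition 3.2(iv). \hb

From now on $F$ is bumpy. Let $c_1,\dots,c_r$ be the non-contractible prime closed geodesics, with $c_1$ a shortest non-contractible loop. Then $i(c_1)=0$, and $i(c_1^2)\le d$ by Lemma 2.1(iv).

Apply Lemma 2.2 to $x_i=c_i^2$, with $l_0$ such that $l_0\hat i(x_i)>2d+2$ for all $i$. The admissible $D$ have bounded gaps. So we can choose $D$ with $T=D/\alpha$ inside some $J_a$, and as far from its ends as we wish. Put
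$$C_j=\#\{i\mid i(x_i^{k_i})=D+j\},\qquad M_j=\#\{(i,l)\mid l\ge1,\ i(x_i^l)=j\}.$$
Then $C_j=0$ for $|j|>d$, and $\sum_jC_j=r$. By Proposition 3.6(iii) and (\ref{2.2}),
\begin{equation}\label{4.1}
b_{D+j}(\Lm_e)=C_j+C_{j-1}+M_j+M_{j-1}+M_{-j}+M_{1-j},\qquad -d\le j\le d+1.
\end{equation}

{\bf Proof of Theorem 1.2.} Summing (\ref{4.1}) and using (\ref{3.6}), we get
\begin{equation}\label{4.2}
4\Bigl[\frac{n+1}{2}\Bigr]+4=2r+4(M_0+\dots+M_d)+2M_{d+1}.
\end{equation}
Since $i(x_1)\le d$, we have $M_0+\dots+M_d\ge1$. Hence $r\le2[\frac{n+1}{2}]$.

Suppose that there is no contractible prime closed geodesic. By Proposition 3.6(i), every critical module at a level in $J_a$ then contributes its full dimension to $\cF$, so no class is killed at such a level. By Lemma 3.3, $\delta_e$ vanishes deep inside $J_a$. Thus $\delta_{\max}=0$, and the Morse inequalities on $\Lm_e$ are equalities:
$$b_j(\Lm_e)=b_j(M)+M_j+M_{j-1}\qquad\text{for all }j.$$
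Proposition 3.2(ii) gives $M_j=\beta_j$. So $M_d=1$, and $M_j=0$ for all other $j\le d+1$. Now (\ref{4.2}) gives $r=2[\frac{n+1}{2}]$. \hb

{\bf Lemma 4.1.} {\it We have $C_j=C_{-j}$ for all $j$.}

{\bf Proof.} The left side of (\ref{4.1}) is invariant under $j\mapsto1-j$, and so is the sum of its last four terms. Hence $C_j+C_{j-1}=C_{-j}+C_{1-j}$ for $-d\le j\le d+1$. Start from $C_{d+1}=C_{-d-1}=0$ and use descending induction. \hb

{\bf Lemma 4.2.} {\it If $n$ is odd and one of $c_1,\dots,c_r$ is hyperbolic, then $r\le2$.}

{\bf Proof.} Let $h$ be the hyperbolic one, and let $\varepsilon$ be given by Lemma 3.1. In the choice of $D$ take $\eta<\alpha\varepsilon/2$. By Proposition 3.6(ii), all $x_i^{k_i}$ have lengths within $\varepsilon/2$ of $T$. One of them is an iterate $h^k$. Its index equals its mean index, which is within $\eta<1$ of $D$. So $h^k$ has index $D$ and length $T$.

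Choose regular values $s\in(T-\varepsilon,T-\varepsilon/2)$ and $t\in(T+\varepsilon/2,T+\varepsilon)$. By Proposition 3.6(i),
\begin{equation}\label{4.3}
\text{if }C_j\ne0,\text{ then }\cF_e^t/\cF_e^s\text{ is non-zero in the degrees }D+j\text{ and }D+j+1.
\end{equation}
By Lemma 3.1 and Proposition 3.5, $C_*(h^k)$ is a direct summand of the module $\cF_e^t/\cF_e^s$. It lives in the degrees $D$ and $D+1$. Let $\zeta\in\cF_e^t$ represent the image under $\bar\iota$ of its generator of degree $D+1$. Using (\ref{3.1}), we have
\begin{equation}\label{4.4}
\bar\pi(\theta\cap\zeta)\ne0,\qquad u\cap\zeta\in\cF_e^s\quad\text{for all }u\in H^*(\Lm_e)\text{ of degree at least }2.
\end{equation}
Write $D=md$, where $m$ is even. By Proposition 3.2(iii), $H^D(\Lm_e)$ has the basis $\theta^dz_{m-1},\,z_m$, and $H^{D+1}(\Lm_e)$ has the basis $\theta^nz_{m-1},\,\theta z_m$.

\medskip
{\bf Case 1.} $\langle\theta^nz_{m-1},\zeta\rangle=1$.

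Let $0\le q\le d-1$, and let $y$ be a non-zero class in $H^{D-d+q}(\Lm_e)$. Then
$$y=\lambda\,\theta^qz_{m-1}+\mu\,\theta^{q+d}z_{m-2},$$
where the second term occurs only if $q\le1$. If $\lambda=1$, put $u=\theta^{n-q}$. If $\lambda=0$, put $u=\theta^{1-q}z_1$. In both cases $\deg u\ge2$ and $uy=\theta^nz_{m-1}$; in the second case this uses (\ref{3.7}) and the fact that $m-1$ is odd. Hence $\langle y,u\cap\zeta\rangle=1$.

By (\ref{4.4}), no non-zero class $y$ of these degrees annihilates $\cF_e^s$. So $\cF_e^s$ contains all of $H_j(\Lm_e)$ for $D-d\le j\le D-1$. By (\ref{4.3}), $C_j=0$ for all $j<0$.

\medskip
{\bf Case 2.} $\langle\theta^nz_{m-1},\zeta\rangle=0$.

Then $\theta\cap\zeta$ is the unique non-zero class in $H_D(\Lm_e)$ annihilated by $\theta^dz_{m-1}$. Suppose that $\cF_e^t$ contains a non-zero class $\xi$ of degree $D+q$, where $2\le q\le d+1$. Since $m+1$ is odd, (\ref{3.7}) shows that $H^{D+q}(\Lm_e)$ is spanned by $\theta^qz_m$ and, if $q\ge d$, by $\theta^{q-d}z_1z_m$. So $\langle uz_m,\xi\rangle=1$ for $u=\theta^q$ or for $u=\theta^{q-d}z_1$.

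In both cases $u\,\theta^dz_{m-1}=0$, because $q+d>n$ and $z_1z_{m-1}=\kappa_{m-1}\theta^dz_{m-1}$. It follows that $u\cap\xi=\theta\cap\zeta$. But $\bar\pi(\xi)=0$ for degree reasons, so $\bar\pi(\theta\cap\zeta)=u\cap\bar\pi(\xi)=0$. This contradicts (\ref{4.4}). Thus $\cF_e^t$ vanishes in the degrees from $D+2$ to $D+d+1$. By (\ref{4.3}), $C_j=0$ for all $j>0$.

\medskip
In either case Lemma 4.1 gives $C_j=0$ for $j\ne0$. By (\ref{4.1}), $r=C_0\le b_D(\Lm_e)=2$. \hb

{\bf Proof of Theorem 1.1 for odd $n$.} Since $i(c_1)=0<i(h)$, Lemma 4.2 shows that $c_1$ and $h$ are the only non-contractible prime closed geodesics. By Propositions 3.6(iii) and 3.2(iii),
$$\#\{k\mid i(c_1^k)\in\{j-1,j\}\}=2b_j(\Lm_e)-\#\{k\mid k\,i(h)\in\{j-1,j\}\}$$
on arbitrarily long intervals of $j$. For large $j$ the right side is periodic, by Proposition 3.2(ii). As $M$ is orientable, Lemma 2.3 applies to $c_1$. It gives $\hat i(c_1)=i(c_1)=0$, which contradicts (C). \hb

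{\bf Proof of Corollary 1.3.} An element of order two in $O(n+1)$ which acts freely on $S^n$ is $-I$. So $\RP^n$ is a finite cover of $S^n/\Gamma$. If the hyperbolic closed geodesic $h$ represents an element of order $2l$, then $h^l$ lifts to a hyperbolic non-contractible closed geodesic on $\RP^n$. Finite covers preserve both bumpiness and the finiteness of the number of prime closed geodesics. Now apply Theorem 1.1. \hb

\begin{thebibliography}{CGGM}
\setlength{\itemsep}{-0.5mm}
\bibitem[AbS]{AbS} A. Abbondandolo and M. Schwarz, On the Floer homology of cotangent bundles. {\it Comm. Pure Appl. Math.} 59 (2006), 254--316.
\bibitem[AlP]{AlP} C. Allday and V. Puppe, Cohomological Methods in Transformation Groups. Cambridge Univ. Press, 1993.
\bibitem[BaL]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.
\bibitem[Bot]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.
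\bibitem[CDZ]{CDZ} Z. Chen, S. Deng and H. Zhang, Infinitely many closed geodesics on manifolds with finite fundamental group. arXiv:2612.19995.
\bibitem[CGG1]{CGG1} E. \c Cineli, V. Ginzburg and B. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. Preprint, 2024.
\bibitem[CGG2]{CGG2} E. \c Cineli, V. Ginzburg and B. G\"urel, On the Hofer--Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.
\bibitem[CGGM]{CGGM} E. \c Cineli, V. Ginzburg, B. G\"urel and M. Mazzucchelli, Invariant sets and hyperbolic closed Reeb orbits. Preprint.
\bibitem[Con]{Con} C. Conley, Isolated Invariant Sets and the Morse Index. CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.
\bibitem[CHHL]{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture. Preprint, 2023.
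\bibitem[DLiW]{DLiW} H. Duan, H. Liu and W. Wang, The second closed geodesic on Finsler manifolds with $\Z_2$ fundamental group. arXiv:2610.25253.
\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds. {\it Calc. Var. PDE} 55 (2016), Art. 145.
\bibitem[GG1]{GG1} V. Ginzburg and B. G\"urel, Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms. {\it Duke Math. J.} 163 (2014), 565--590.
\bibitem[GG2]{GG2} V. Ginzburg and B. G\"urel, Lusternik--Schnirelmann theory and closed Reeb orbits. {\it Math. Z.} 295 (2020), 515--582.
\bibitem[GGM]{GGM} V. Ginzburg, B. G\"urel and M. Mazzucchelli, Barcode entropy of geodesic flows. Preprint, 2022.
\bibitem[GrM]{GrM} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds. {\it J. Diff. Geom.} 3 (1969), 493--510.
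\bibitem[HiR]{HiR} N. Hingston and H.-B. Rademacher, Resonance for loop homology of spheres. {\it J. Diff. Geom.} 93 (2013), 133--174.
\bibitem[Kat]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems. {\it Math. USSR-Izv.} 7 (1973), 535--571.
\bibitem[LiQ]{LiQ} H. Liu and L. Qi, Multiplicity of closed geodesics on odd-dimensional bumpy Finsler compact space form. arXiv:2610.27685.
\bibitem[LiX]{LiX} H. Liu and Y. Xiao, Resonance identity and multiplicity of non-contractible closed geodesics on Finsler $\RP^n$. {\it Adv. Math.} 318 (2017), 158--190.
\bibitem[Lon]{Lon} Y. Long, Index Theory for Symplectic Paths with Applications. Progress in Math. 207, Birkh\"auser, 2002.
\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002), 317--368.
\bibitem[OAI]{OAI} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere. Preprint, September 2026.
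\bibitem[Rad1]{Rad1} H.-B. Rademacher, On the average indices of closed geodesics. {\it J. Diff. Geom.} 29 (1989), 65--83.
\bibitem[Rad2]{Rad2} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische. {\it Bonner Math. Schriften} 229 (1992).
\bibitem[She]{She} E. Shelukhin, On the Hofer--Zehnder conjecture. {\it Ann. of Math.} 195 (2022), 775--839.
\bibitem[ShZ]{ShZ} E. Shelukhin and J. Zhang, Hyperbolic to infinitely many geodesics on spheres. arXiv:2612.21428.
\bibitem[Wan]{Wan} Y. Wang, A solution to the closed geodesic problem for simply connected manifolds. arXiv:2612.26942.
\bibitem[Zil]{Zil} W. Ziller, Geometry of the Katok examples. {\it Ergod. Th. \& Dynam. Sys.} 3 (1983), 135--157.
\end{thebibliography}
\end{document}
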